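\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wt}{wt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fms}{\tilde{f}}
\newcommand{\RL}{R_{\mathrm{L}}}
\newcommand{\RU}{R_{\mathrm{U}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A Short Proof of Strong Polarization under the Min-Sum Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chisnevski, Tal, and Shamai showed that min-sum successive-cancellation decoding of polar codes has two rate thresholds, $0<\RL\le\RU\le C$, where $C$ is the channel capacity.
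Below $\RL$, the error probability at length $N$ can be made at most $2^{-N^\beta}$ for every $\beta<\frac12$. Above $\RU$, it tends to $1$.
We give a short, self-contained proof.
The original proof first drives a Bhattacharyya-like parameter to zero and then, in a second stage, speeds up its decay.
We replace both stages by one telescoping product and Markov's inequality for a random series of mean $2$.
The resulting thresholds are at least as tight as the original ones, including the refined thresholds for quantized labels.
Two further lemmas cover labels with no exponential moment, to which the original argument does not apply.
\end{abstract}

\section{Introduction}
Ar{\i}kan's polar codes \cite{Arikan} reach the capacity of a binary-input, memoryless, and symmetric (BMS) channel under successive-cancellation (SC) decoding.
Practical decoders usually employ the min-sum approximation (MSA).
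A labeler $\lambda$ turns each channel output into a real number, and these labels are then combined using only
\begin{align}
\fms(L',L'') &= \sign(L')\sign(L'')\min\{|L'|,|L''|\}\;, \label{eq:f}\\
g_u(L',L'') &= (-1)^uL'+L''\;. \label{eq:g}
\end{align}

Our subject is the following theorem of Chisnevski, Tal, and Shamai \cite[Theorem 1]{CTS}. The fairness assumption is recalled in Definition~\ref{def:fair}.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a fair labeler for a BMS channel $W$ of capacity $C$.
There are numbers $0<\RL\le\RU\le C$, depending only on $W$ and $\lambda$, for which SC decoding with the MSA behaves as follows.
\begin{enumerate}
\item If $R<\RL$ and $0<\beta<\frac12$, then for every large enough $N=2^n$ some polar code of length $N$ and rate at least $R$ has word error probability at most $2^{-N^\beta}$.
\item If $R>\RU$, then the word error probability of polar codes of rate at least $R$ tends to $1$ as $N\to\infty$, uniformly over the choice of frozen bits.
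\end{enumerate}
\end{theorem}

The difficulty lies in the first item.
In \cite{CTS}, a calculus of joint distributions and posynomials, with an eight-case analysis of $\fms$, yields a parameter that is at most doubled by a minus transform and is squared by a plus transform.
A result of Shuval and Tal \cite[Appendix A]{ShuvalTal} then shows that such a process tends to zero with good probability if it starts low enough.
A second argument, following Tal's simplification \cite{Tal} of \cite{ArikanTelatar}, upgrades this convergence to the speed $2^{-N^\beta}$.
Finally, these estimates are averaged over many starting points.

We keep the parameter of \cite{CTS} and shorten the rest.
The case analysis is replaced by the inequality $\fms\ge\min$.
The two polarization stages are replaced by Lemmas~\ref{lem:telescope} and~\ref{lem:series}, each proved in a few lines.
No polarization theorem is invoked, and the information set is given by a formula.

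Several ingredients have earlier sources.
The closest is the work of Hassani and Urbanke \cite[Section III-A]{HUscaling} on exact SC decoding.
They solve the doubling and squaring recursion in terms of run lengths, and then estimate an exponential moment of the resulting series, which is useful when the process starts near zero.
Lemma~\ref{lem:telescope} is their solution, written without runs.
Our observation is that the mean of the series and its scaling suffice, from any starting value below $1$.
Describing an approximate SC decoder by a recursion on random variables is standard density evolution, see \cite{HUquant}.
Bounding the Laplace transform of a minimum by a sum is familiar from the analysis of LDPC codes \cite{ADS}.
The converse is as in \cite{CTS}, and rests on Wolfowitz's classical argument \cite{Wolfowitz}, which we include.

Sections~\ref{sec:signed} and~\ref{sec:asym}, up to the end of Section~\ref{sec:light}, prove the theorem whenever the labels have an exponential moment.
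This covers every finite output alphabet, and every case to which the proof in \cite{CTS} applies.
Section~\ref{sec:heavy} treats the remaining fair labelers.
Section~\ref{sec:improved} shows that the shorter proof loses nothing in the values of the thresholds.
Supporting proofs are in the appendix.

\section{Notation}
Let $W:\{0,1\}\to\mathcal{Y}$ be a BMS channel, and let $\pi$ be an involution of $\mathcal{Y}$ that exchanges $W(\cdot|0)$ and $W(\cdot|1)$.
For a labeler $\lambda:\mathcal{Y}\to\mathbb{R}$, write $T=\lambda(Y)$, where $Y\sim W(\cdot|0)$.

\begin{definition}[Fair labeler]\label{def:fair}
The labeler $\lambda$ is fair if
\begin{enumerate}
\item $\lambda(\pi(y))=-\lambda(y)$ for all $y$, and
\item $\Pr(T\in E)\ge\Pr(-T\in E)$ for every Borel set $E\subseteq(0,\infty)$, with strict inequality for some $E$.
\end{enumerate}
\end{definition}
For discrete labels it is enough to check singletons $E$, which is how the definition is phrased in \cite{CTS}.
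By the second property,
\begin{equation}\label{eq:D}
D(t)\triangleq\Pr(T>t)-\Pr(T<-t)\;,\qquad t\ge0\;,
\end{equation}
is non-negative, non-increasing, and positive at some $t>0$.

Let $N=2^n$.
We identify an index $0\le i<N$ with its binary expansion $b=b_1\cdots b_n$, most significant bit first.
The length of a word $b$ is $|b|$ and its Hamming weight is $\wt(b)$.
When $b$ is understood, $w_k\triangleq b_1+\cdots+b_k$ and $w_0\triangleq0$.

For $u\in\{0,1\}^N$, put $u'_j=u_{2j}\oplus u_{2j+1}$ and $u''_j=u_{2j+1}$.
The polar transform of $u$ is the transform of $u'$ followed by the transform of $u''$, and is the identity for $N=1$.
The min-sum labels $\tilde L_N^{(i)}=\tilde L_N^{(i)}(y_0^{N-1},u_0^{i-1})$ are defined by $\tilde L_1^{(0)}=\lambda(y_0)$ and
\begin{equation}\label{eq:labels}
\tilde L_N^{(2j)}=\fms(L',L'')\;,\qquad \tilde L_N^{(2j+1)}=g_{u_{2j}}(L',L'')\;.
\end{equation}
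Here $L'$ is $\tilde L_{N/2}^{(j)}$ evaluated on the first half of $y$ and the first $j$ bits of $u'$. Likewise, $L''$ is evaluated on the second half of $y$ and the first $j$ bits of $u''$.

A polar code carries uniform message bits on an information set $\cA\subseteq\{0,1\}^n$ and freezes the other bits of $u$.
For each $i\in\cA$ in increasing order, the decoder computes $\tilde L_N^{(i)}$ from its earlier decisions, and decides $0$ exactly when this label is non-negative.

\section{Signed-Label Representation}\label{sec:signed}
For any real random variable $T$, define the law of $T_b$ for each binary word $b$ as follows.
The empty word gives $T$, and
\begin{equation}\label{eq:tree}
T_{b0}=\fms(T_b',T_b'')\;,\qquad T_{b1}=T_b'+T_b''\;,
\end{equation}
where $T_b'$ and $T_b''$ are independent copies of $T_b$.
These variables are the decoder's labels, signed so that positive means correct.

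\begin{lemma}[Signed labels]\label{lem:signed}
Let $\lambda$ be fair, and transmit the polar transform of any fixed $u$.
If $i$ has expansion $b$, then $(-1)^{u_i}\tilde L_N^{(i)}(Y_0^{N-1},u_0^{i-1})$ is distributed as $T_b$.
Hence the word error probability is at most $\sum_{b\in\cA}\Pr(T_b\le0)$.
\end{lemma}

Accordingly, call a number $r$ \emph{attainable for $T$} if for all $R<r$, all $0<\beta<\frac12$, and all large enough $n$, there is a set $\cA\subseteq\{0,1\}^n$ with
\[
|\cA|\ge RN\quad\text{and}\quad\sum_{b\in\cA}\Pr(T_b\le0)\le2^{-N^\beta}\;.
\]
Any attainable number can serve as $\RL$ in the first item of Theorem~\ref{thm:main}.

The parameter denoted $Z^\star$ in \cite{CTS} is the Chernoff bound
\[
Z(T)\triangleq\inf_{0<\xi\le1}\E\,\xi^{T}\;.
\]

\begin{lemma}[Doubling and squaring]\label{lem:Z}
For every word $b$ we have $\Pr(T_b\le0)\le Z(T_b)$, and
\[
Z(T_{b0})\le2Z(T_b)\;,\qquad Z(T_{b1})=Z(T_b)^2\;.
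\]
\end{lemma}

Let $I(T)$ be the mutual information of the channel $x\mapsto(-1)^xT$ under a uniform input bit.

\begin{lemma}[Strong converse]\label{lem:converse}
Fix $R>I(T)$.
On the memoryless channel $x\mapsto(-1)^xT$, the probability of correctly decoding a uniform message tends to $0$ with the block length, uniformly over all codes of rate at least $R$ and all decoders.
\end{lemma}

\section{Asymptotic Case}\label{sec:asym}
We now prove Theorem~\ref{thm:main}.
The total cost of the doublings along a word $b$ is measured by one number,
\begin{equation}\label{eq:S}
S(b)\triangleq\sum_{k}(1-b_k)\,2^{-w_k}\;.
\end{equation}

\begin{lemma}[Telescoping]\label{lem:telescope}
Let $b\in\{0,1\}^n$ and $z_0,\ldots,z_n\ge0$.
Suppose that $z_k\le2z_{k-1}$ when $b_k=0$, and $z_k\le z_{k-1}^2$ when $b_k=1$. Then
\[
z_n\le\bigl(2^{S(b)}z_0\bigr)^{2^{\wt(b)}}\;.
\]
\end{lemma}
\begin{IEEEproof}
Follow the quantity $(z_k)^{2^{-w_k}}$.
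At a step with $b_k=1$ it does not increase.
At a step with $b_k=0$ it grows by a factor of at most $2^{2^{-w_k}}$.
The product of these factors is $2^{S(b)}$.
\end{IEEEproof}

Let $B_1,B_2,\ldots$ be independent uniform bits, and let $S_\infty$ be the series \eqref{eq:S} for the infinite word $B_1B_2\cdots$.

\begin{lemma}[The cost can be small]\label{lem:series}
For every integer $m\ge0$,
\[
\Pr(S_\infty<4\cdot2^{-m})\ge2^{-m-1}\;.
\]
\end{lemma}
\begin{IEEEproof}
Since $\E\,2^{-B_k}=\frac34$, we have $\E S_\infty=\sum_{k\ge1}\frac12(\frac34)^{k-1}=2$.
Markov's inequality gives $\Pr(S_\infty<4)\ge\frac12$.
With probability $2^{-m}$ the word begins with $m$ ones, and given this event the series is distributed as $2^{-m}S_\infty$.
\end{IEEEproof}

For $z\ge0$, define
\begin{equation}\label{eq:F}
F(z)\triangleq\Pr\bigl(2^{S_\infty}z<1\bigr)\;.
\end{equation}
By Lemma~\ref{lem:series}, $F(z)>0$ whenever $z<1$.

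\begin{proposition}\label{prop:attain}
For every real random variable $T$, the number $F(Z(T))$ is attainable.
\end{proposition}
\begin{IEEEproof}
Let $z=Z(T)$, $R<F(z)$, and $\beta<\beta'<\frac12$.
Choose $0<c<1$ with $\Pr(2^{S_\infty}z\le c)>R$, and take
\[
\cA=\bigl\{b\in\{0,1\}^n:\;2^{S(b)}z\le c,\;\;\wt(b)\ge\beta'n\bigr\}\;.
\]
As $S(B_1\cdots B_n)\le S_\infty$,
\[
|\cA|/N\ge\Pr(2^{S_\infty}z\le c)-\Pr(B_1+\cdots+B_n<\beta'n)\;.
\]
By the weak law of large numbers, this exceeds $R$ for large $n$.
By Lemmas~\ref{lem:Z} and~\ref{lem:telescope}, again for large $n$,
\[
\sum_{b\in\cA}\Pr(T_b\le0)\le N c^{N^{\beta'}}\le2^{-N^\beta}\;,
\]
as required.
\end{IEEEproof}

\subsection{Light-Tailed Labeler}\label{sec:light}
Call $\lambda$ \emph{light-tailed} if $\E\,\xi^T<\infty$ for some $0<\xi<1$.
Bounded labelers are light-tailed.
So are the exact log-likelihood ratio and the labeler $\lambda(y)=y$ on the Gaussian channel.

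\begin{IEEEproof}[Proof of Theorem~\ref{thm:main} for light-tailed $\lambda$]
As $\theta\downarrow0$, the quotient $(1-e^{-\theta T})/\theta$ increases to $T$, and it is integrable for small $\theta$.
Its mean therefore tends to $\E T=\int_0^\infty D(t)\,dt\in(0,\infty]$.
Thus $\E e^{-\theta T}<1$ for small $\theta>0$, and so $Z(T)<1$. Set
\[
\RL=F(Z(T))>0\;,\qquad\RU=I(T)\;.
\]
The first item follows from Proposition~\ref{prop:attain} and Lemma~\ref{lem:signed}.
The decoder sees only $\lambda(Y)$, which is distributed as $(-1)^xT$ under input $x$.
Hence Lemma~\ref{lem:converse} gives the second item, and data processing gives $\RU\le C$.
The two items together force $\RL\le\RU$.
\end{IEEEproof}

Lemma~\ref{lem:series} also gives the explicit estimate
\[
\RL\ge\min\left\{\frac12,\;\frac1{16}\log_2\frac1{Z(T)}\right\}\;.
\]

\subsection{Heavy-Tailed Labeler}\label{sec:heavy}
On an infinite alphabet, a fair labeler need not be light-tailed.
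An example is $\Pr(T=t)=2\Pr(T=-t)\propto t^{-2}$ for $t=1,2,\ldots$.
In this case $Z(T)=1$, whereas both the proof above and the proof in \cite{CTS} need $Z(T)<1$.
The theorem still holds, because minus transforms remove outliers.
The next lemma finds one synthetic label that is concentrated, and the one after it shows that concentration is enough.

\begin{lemma}[A concentrated label]\label{lem:seed}
Let $\lambda$ be fair and $\varepsilon>0$.
There are a word $a$ and a number $\tau>0$ with $\Pr(1\le T_a/\tau\le2)\ge1-\varepsilon$.
\end{lemma}

\begin{lemma}[Rare outliers]\label{lem:outliers}
There is an absolute constant $\varepsilon>0$ such that $\frac12$ is attainable for every real random variable $X$ with $\Pr(1\le X\le2)\ge1-\varepsilon$.
\end{lemma}

We also note that attainable rates add over subtrees.
If $\cG$ is a finite prefix-free set of words and $r_a$ is attainable for $T_a$ for each $a\in\cG$, then
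\begin{equation}\label{eq:add}
\sum_{a\in\cG}2^{-|a|}r_a\quad\text{is attainable for $T$}\;.
\end{equation}
Indeed, $(T_a)_b$ is distributed as $T_{ab}$.
For $\Delta>0$ and $\beta<\beta'<\frac12$, choose below each $a$ an information set of rate at least $r_a-\Delta$ and exponent $\beta'$.
The union falls short of the rate \eqref{eq:add} by at most $\Delta$.
Its error sum is at most $\sum_a2^{-(N/2^{|a|})^{\beta'}}$, which is below $2^{-N^\beta}$ for large $N$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main} for any fair $\lambda$]
Take $\varepsilon$ from Lemma~\ref{lem:outliers}, and then $a$ and $\tau$ from Lemma~\ref{lem:seed}.
The recursion \eqref{eq:tree} commutes with positive scaling, so $\frac12$ is attainable for $T_a$.
By \eqref{eq:add}, we may take $\RL=2^{-|a|-1}$.
The argument for $\RU$ made no use of the tails.
\end{IEEEproof}

\section{Improved Thresholds}\label{sec:improved}
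For labels in a finite integer range, \cite[Section VI]{CTS} tightens the thresholds by computing the first levels of \eqref{eq:tree} exactly.
This is not needed for Theorem~\ref{thm:main}, but our proof recovers it.
Let $\cG$ be the set of leaves of a finite full binary tree, so that $\sum_{a\in\cG}2^{-|a|}=1$. Put
\begin{align*}
\RL(\cG)&=\sum_{a\in\cG}2^{-|a|}F(Z(T_a))\;,\\
\RU(\cG)&=\sum_{a\in\cG}2^{-|a|}I(T_a)\;.
\end{align*}

\begin{proposition}\label{prop:improved}
For a fair labeler, the two items of Theorem~\ref{thm:main} hold with $\RL(\cG)$ and $\RU(\cG)$, respectively.
\end{proposition}
\begin{IEEEproof}
The first item follows from Proposition~\ref{prop:attain} and \eqref{eq:add}.
For the second we use the block-genie argument of \cite{CTS}.
Group the indices into blocks according to their prefix $a\in\cG$.
If the code has rate at least $\RU(\cG)+\Delta$, then some block $a$ has rate at least $I(T_a)+\Delta$.

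Give the decoder the true bits preceding this block, which does not change the event that the whole word is decoded correctly.
Unroll \eqref{eq:labels} for $n-|a|$ steps.
The decisions in the block are then a function of $2^{n-|a|}$ labels of index $a$, computed from disjoint groups of $2^{|a|}$ outputs.
By Lemma~\ref{lem:signed}, these labels are the result of sending the polar transform of the block over the memoryless channel $x\mapsto(-1)^xT_a$.
Lemma~\ref{lem:converse}, applied to each of the finitely many $a$, finishes the proof.
\end{IEEEproof}

The threshold $\RU(\cG)$ is the one in \cite{CTS}.
The lower threshold there depends also on the leaf set $\cE$ of a finite full binary tree extending that of $\cG$.
Set $\zeta_a=Z(T_a)$ for $a\in\cG$, and continue downwards by $\zeta_{b0}=2\zeta_b$ and $\zeta_{b1}=\zeta_b^2$.
With $\varphi=(1+\sqrt5)/2$, that threshold is
\[
\RL(\cG,\cE)=\sum_{b\in\cE}2^{-|b|}\max\bigl\{1-2(8\zeta_b)^{\log_2\varphi},\,0\bigr\}\;.
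\]

\begin{proposition}\label{prop:compare}
$\RL(\cG)\ge\RL(\cG,\cE)$ for every such $\cE$.
\end{proposition}

When $\cG$ consists of the root alone, this says that the threshold $F(Z(T))$ of Section~\ref{sec:light} is at least as large as each of the fair-labeler thresholds in \cite[Section V-A]{CTS}.

\appendices
\section{Proofs}
\subsection{Proofs for Section~\ref{sec:signed}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:signed}]
For $N=1$, use $\lambda(\pi(y))=-\lambda(y)$.
For $N>1$, the two halves of the output are independent.
By induction, the arguments in \eqref{eq:labels} are $L'=(-1)^{u_{2j}\oplus u_{2j+1}}T_b'$ and $L''=(-1)^{u_{2j+1}}T_b''$, where $b$ is the expansion of $j$.
By \eqref{eq:f} and \eqref{eq:g},
\begin{align*}
(-1)^{u_{2j}}\fms(L',L'')&=\fms(T_b',T_b'')\;,\\
(-1)^{u_{2j+1}}g_{u_{2j}}(L',L'')&=T_b'+T_b''\;,
\end{align*}
which is \eqref{eq:tree}.
At the decoder's first error the past bits are correct and the signed label is non-positive.
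A union bound gives the last claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:Z}]
We have $\fms(s,t)\ge\min\{s,t\}$.
Indeed, equality holds if $s,t\ge0$, and if, say, $s<0$, then $\fms(s,t)\ge-|s|=s$.
Hence, for $0<\xi\le1$,
\[
\mathbf{1}\{t\le0\}\le\xi^t\;,\quad\xi^{\fms(s,t)}\le\xi^s+\xi^t\;,\quad\xi^{s+t}=\xi^s\xi^t\;.
\]
Substitute $s=T_b'$ and $t=T_b''$, take expectations, and take the infimum over $\xi$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:converse}]
Let $P_x$ be the law of $(-1)^xT$, and let $P=(P_0+P_1)/2$.
Under $P_x$, the variable $\log_2(dP_x/dP)$ has mean $I(T)$, and by symmetry its law does not depend on $x$.
Fix $I(T)<r<R$.
By the law of large numbers, the likelihood ratio of the transmitted codeword with respect to $P^N$ exceeds $2^{Nr}$ with a probability $o(1)$ that is the same for all codewords.
So a codeword with decoding region $\Omega$ is decoded correctly with probability at most $o(1)+2^{Nr}P^N(\Omega)$.
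There are at least $2^{NR}$ regions and they are disjoint, so the average is at most $o(1)+2^{N(r-R)}$.
\end{IEEEproof}

\subsection{Proofs for Section~\ref{sec:heavy}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:seed}]
Recall \eqref{eq:D}.
Choose $s>0$ and $d\in\{\frac12,\frac14,\ldots\}$ with $D(s)\ge d$, and then $M\ge s$ with $\Pr(|T|>M)\le d^2/4$.
Let $K$ be a large power of $2$, and let $J=(2/d^2)^K$, which is also a power of $2$.
Take $a$ to be $\log_2K$ zeros followed by $\log_2J$ ones.

Then $T_a$ is a sum of $J$ independent copies of a variable $X$, which is the product of the signs of $K$ independent copies of $T$, times their least magnitude.
By independence, for $t\ge0$,
\begin{gather*}
\Pr(|X|>M)\le(d^2/4)^K\;,\\
\Pr(X>t)-\Pr(X<-t)=D(t)^K\;.
\end{gather*}
Clip each of the $J$ summands to $[-M,M]$.
This changes the sum with probability at most $J(d^2/4)^K=2^{-K}$.
A clipped summand has mean $\mu=\int_0^MD(t)^K\,dt\ge sd^K$.
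By Chebyshev's inequality, the clipped sum lies outside $[\frac23J\mu,\frac43J\mu]$ with probability at most
\[
\frac{9M^2}{J\mu^2}\le\frac{9M^2}{s^2}\,2^{-K}\;.
\]
Take $K$ large enough and $\tau=\frac23J\mu$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:outliers}]
We repeat the telescoping argument with a truncated exponential moment.
Its order grows slowly enough for the outliers to be negligible.

Let $h_k=\kappa k^{2/3}$.
For a uniform word, Hoeffding's inequality gives $\Pr(|2w_k-k|>h_k)\le2e^{-\kappa^2k^{1/3}/2}$.
Fix $\kappa$ so large that these bounds, over $k\ge1$, sum to at most $\frac12$.
Then the set $\cA$ of words $b\in\{0,1\}^n$ with $|2w_k-k|\le h_k$ for all $k\le n$ has size at least $N/2$.
Define the absolute constants
\[
\sigma=\sum_{k\ge0}2^{(3h_k-k)/2}<\infty\;,\qquad\varepsilon=2^{-9\sigma}\;.
\]
Fix $b\in\cA$ and put $p_k=2\sigma\cdot2^{w_k-h_k}$. The definition of $\cA$ gives
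\begin{equation}\label{eq:balanced}
(k-3h_k)/2\le w_k-h_k\le k-w_k\;.
\end{equation}
Hence $\sum_{k=0}^n1/p_k\le\frac12$, and in particular $p_k\ge2$.
Also, $p_k\le2^{b_k}p_{k-1}$.

Let $X^{(k)}=2^{-w_k}X_{b_1\cdots b_k}$.
Under this normalization, a zero applies $\fms$ to two independent copies, and a one averages them.
Thus $\epsilon_k=\Pr(|X^{(k)}|>2)$ is squared by a zero and at most doubled by a one.
Apply Lemma~\ref{lem:telescope} to the complement of $b_1\cdots b_k$, whose cost \eqref{eq:S} is at most $\sum_j2^{-(j-w_j)}\le\sigma$ by \eqref{eq:balanced}. This gives
\begin{equation}\label{eq:eps}
\epsilon_k\le(2^\sigma\varepsilon)^{2^{k-w_k}}=2^{-8\sigma\cdot2^{k-w_k}}\;.
\end{equation}

Let $V_k=\min\{2^{-X^{(k)}},4\}$ and $\mu_k=1-\sum_{j=0}^k1/p_j\ge\frac12$, with $\mu_{-1}=1$.
We claim that $\|V_k\|_{p_k}\le2^{-\mu_k}$.
Writing $p=p_k$, this is the same as
\begin{equation}\label{eq:claim}
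\E V_k^p\le2\cdot2^{-p\mu_{k-1}}\;.
\end{equation}
For $k=0$ we have $\varepsilon\le2^{-4p}$, so $\E V_0^p\le2^{-p}+4^p\varepsilon\le2\cdot2^{-p}$.
For $k\ge1$, let $V'$ and $V''$ be the copies of $V_{k-1}$ belonging to the two inputs. Recall that $\|\cdot\|_q$ is non-decreasing in $q$.
\begin{itemize}
\item If $b_k=0$, then $V_k\le\max\{V',V''\}$, since $\fms\ge\min$.
So $\E V_k^p\le2\|V_{k-1}\|_p^p$, and \eqref{eq:claim} follows by induction, as $p\le p_{k-1}$.
\item If $b_k=1$, then $V_k=\sqrt{V'V''}$ unless an input exceeds $2$ in magnitude.
Here $k-1-w_{k-1}=k-w_k$, so \eqref{eq:balanced} and \eqref{eq:eps} give $\epsilon_{k-1}\le2^{-4p}$.
As $p/2\le p_{k-1}$,
\[
\E V_k^p\le\|V_{k-1}\|_{p/2}^p+2\epsilon_{k-1}4^p\le2^{-p\mu_{k-1}}+2^{-p}\;.
\]
This implies \eqref{eq:claim}, since $\mu_{k-1}\le1$.
\end{itemize}

Finally, $\Pr(X_b\le0)\le\E V_n^{p_n}\le2^{-p_n/2}$.
By \eqref{eq:balanced}, $p_n\ge N^{1/2-o(1)}$ uniformly over $b\in\cA$.
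Summing over $\cA$ shows that $\frac12$ is attainable.
\end{IEEEproof}

\subsection{Proof for Section~\ref{sec:improved}}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:compare}]
Given $B_1=0$, the series is distributed as $1+S_\infty$. Given $B_1=1$, it is distributed as $S_\infty/2$.
Therefore $F(z)=\frac12F(2z)+\frac12F(z^2)$, and iterating this identity gives
\[
\RL(\cG)=\sum_{b\in\cE}2^{-|b|}F(\zeta_b)\;.
\]
It remains to show that $1-F(z)\le2(8z)^r$, where $r=\log_2\varphi$.

Write $S_\infty=\sum_{j\ge0}2^{-j}G_j$, where $G_j$ counts the zeros preceded by exactly $j$ ones.
The $G_j$ are independent, with $\Pr(G_j=\ell)=2^{-\ell-1}$, so $\E\varphi^{G_j}=1/(2-\varphi)=\varphi^2$.
By Jensen's inequality, $\E\varphi^{S_\infty}\le\prod_j(\varphi^2)^{2^{-j}}=\varphi^4$.
Markov's inequality now yields
\[
1-F(z)\le\E\bigl(2^{S_\infty}z\bigr)^r\le\varphi^4z^r\le2\varphi^3z^r=2(8z)^r\;,
\]
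which completes the proof.
\end{IEEEproof}

\begin{thebibliography}{9}
\bibitem{Arikan}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, pp.~3051--3073, 2009.

\bibitem{CTS}
N.~Chisnevski, I.~Tal, and S.~Shamai (Shitz), ``An analytical study of the min-sum approximation for polar codes,'' arXiv:2501.13092, 2025.

\bibitem{ShuvalTal}
B.~Shuval and I.~Tal, ``Universal polarization for processes with memory,'' arXiv:1811.05727.

\bibitem{Tal}
I.~Tal, ``A simple proof of fast polarization,'' arXiv:1704.07179, 2017.

\bibitem{ArikanTelatar}
E.~Ar{\i}kan and E.~Telatar, ``On the rate of channel polarization,'' arXiv:0807.3806, 2008.

\bibitem{HUscaling}
S.~H. Hassani and R.~Urbanke, ``On the scaling of polar codes: I. The behavior of polarized channels,'' arXiv:1001.2766, 2010.

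\bibitem{HUquant}
S.~H. Hassani and R.~Urbanke, ``Polar codes: Robustness of the successive cancellation decoder with respect to quantization,'' arXiv:1209.4612, 2012.

\bibitem{ADS}
S.~Arora, C.~Daskalakis, and D.~Steurer, ``Message-passing algorithms and improved LP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~12, 2012.

\bibitem{Wolfowitz}
J.~Wolfowitz, ``The coding of messages subject to chance errors,'' \emph{Illinois J. Math.}, vol.~1, no.~4, pp.~591--606, 1957.
\end{thebibliography}
\end{document}
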